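# Expulsion and confinement with a switching cost: arbitrarily many modes, a bang-bang principle, and the critical cost 1/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalang and Vinckenbosch solved the problems of expelling a Brownian particle from an interval, and of confining it there, with two drifts $\pm\mu$ and a cost $c$ per switch. We extend their threshold theorem to compact families of modes. These may be ordered state-dependent drifts, or Brownian motions with arbitrary drifts, volatilities and running rewards. We solve the two-mode problem explicitly with unequal costs. Intermediate constant drifts are never used for expulsion, but can be exponentially valuable for confinement. We find the exact exponential rate and prove the sharp inequality $\mathbb E\tau\le\frac14+\frac18\mathbb EN$ between the exit time and the number of changes of drift.

## 1. Introduction

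### The problem

Let $M$ be a compact metric space of *modes*. Let $\mu_i(x)$, $\sigma_i(x)>0$ and $f_i(x)$ be continuous on $M\times[0,1]$, with $\mu_i,\sigma_i$ Lipschitz in $x$ uniformly in $i$. A *strategy* is an adapted, right-continuous, piecewise constant $M$-valued process $A$ with finitely many jumps in bounded time. A switch at time $0$ is allowed. The particle follows
$$dX_t=\mu_{A_t}(X_t)\,dt+\sigma_{A_t}(X_t)\,dB_t$$
until its exit time $\tau$ from $(0,1)$. Let $N$ be the number of switches before $\tau$.

Leaving mode $i$ costs $c_i>0$. We assume throughout that **either $c_i\equiv c$, or $M$ has two elements**. The value is
$$V_i(x)=\sup_A J(x,i,A),\qquad J(x,i,A)=\mathbb E_{x,i}\Big[\int_0^\tau f_{A_t}(X_t)\,dt-\sum_{t<\tau:\,A_t\ne A_{t-}}c_{A_{t-}}\Big].$$
Confinement is the case $f\equiv1$. Expulsion is $f\equiv-1$, with the sign of the value reversed.

### Previous results

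Dalang and Vinckenbosch [1] treat two modes with drifts $\pm\mu$, $\sigma\equiv1$, $f\equiv\pm1$ and equal costs. Above an explicit critical cost one never switches. Below it, each mode is left on one interval, whose endpoints solve transcendental equations. Their proof uses reflection symmetry and explicit exponentials. I know of no stronger result for this exit problem.

The closest work on other switching problems is the following.

- Pham [2] proved smooth fit in dimension one. Bayraktar and Egami [3] characterise two-mode values by coupled stopping problems. Several of their results on the shape of switching regions assume mode-independent dynamics.
- Discounted two-mode problems with mode-dependent dynamics have been solved for geometric Brownian motions by Ly Vath and Pham [4], and for Ornstein–Uhlenbeck processes by Xia and Yao [5].
- Multi-mode problems are studied in [6] with discounting and in [7, 8] with average cost. Vande Vate [8] obtains ordered optimal policies for finitely many constant drifts with proportional changeover costs.
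- Ha and Jeon [9] exhibit disconnected switching sets in a finite-horizon multi-mode model.

These results do not cover the theorems below.

### New results

Put
$$\beta_i=2\mu_i/\sigma_i^2,\qquad g_i=2f_i/\sigma_i^2,\qquad H_i(x,p)=\beta_i(x)p+g_i(x),\qquad H=\max_iH_i .$$
We consider two classes of problems, each of which contains [1].

**(O) Ordered drifts.** The function $g_i=g$ does not depend on $i$ and has no zero on $[0,1]$. For $i\ne j$, the function $\beta_i-\beta_j$ has no zero on $[0,1]$.

**(B) Brownian modes.** The coefficients $\mu_i,\sigma_i,f_i$ do not depend on $x$, the points $(\beta_i,g_i)$ are distinct, and $\max_i g_i\neq0$.

The restrictions in (B) only exclude degeneracies. Modes with the same $(\beta,g)$ differ by a time change, and if $\max g_i=0$ then $\max_iV_i\equiv0$. Rewards of both signs are allowed in (B). A terminal reward $\psi(X_\tau)$ can be absorbed by adding $\mu_i(\psi(1)-\psi(0))$ to $f_i$.

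The problem has *confinement type* if $\max g_i>0$, and *expulsion type* if $\max g_i<0$. Define
$$W=\max_jV_j,\qquad I_j=\{x\in(0,1):V_j(x)=W(x)\},$$
$$S_i=\{V_i=W-c_i\},\qquad S_{ij}=S_i\cap I_j,\qquad C_i=(0,1)\setminus S_i .$$
We call $j$ *best* at the points of $I_j$. Note that $I_j\subset C_j$.

**Theorem 1 (any number of modes).** *Assume (O) or (B).*

1. *Each $V_i$ is $C^{1,1}$. It is optimal to stay in the current mode $i$ until $X$ hits $S_i$, and then switch to a best mode.*
2. *Let $i\neq j$, $x\in I_j$, $x'\in I_i$ and $x<x'$. Then $\beta_i<\beta_j$ for confinement type, and $\beta_i>\beta_j$ for expulsion type.*
3. *Each $S_{ij}$ is empty or a compact interval in $(0,1)$, possibly a point. Thus with $n$ modes an optimal strategy is described by at most $2n(n-1)$ thresholds.*
4. *If $M$ is finite, a strategy is optimal if and only if, almost surely, each switch $i\to j$ is made in $S_{ij}$ and, for every $i$, zero time is spent in $S_i$ while in mode $i$.*

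Now take two modes with different $\beta$. Call them $L$ and $R$, where $L$ is the one that Theorem 1(2) places on the left. Let $F_L,F_R$ be the payoffs without switching, and put $D=F_L-F_R$. Let $h(x)$ be the probability of exit at $1$ in mode $L$, and $k(x)$ the probability of exit at $0$ in mode $R$. All these functions are given by quadratures.

**Theorem 2 (two modes, unequal costs).** *Assume (O) or (B). The following statements hold, as do their mirror images under $x\mapsto1-x$, $L\leftrightarrow R$.*

1. *$S_L\ne\emptyset$ if and only if $c_L\le c_L^*$, where $c_L^*$ is defined as follows. If $\max D<c_R$, then $c_L^*=\max(-D)$. Otherwise $(D-c_R)/k$ has a unique maximiser $b_1\in(0,1)$, with maximum $t_1$, and $c_L^*=\max_{[b_1,1]}(t_1k-D)$.*

2. *If $S_R=\emptyset$, then $V_R=F_R$. Otherwise $S_R=[a,b]$ and*
$$V_R=\begin{cases}F_R+t_0(1-k)&\text{on }[0,a],\\ F_L+sh-c_R&\text{on }[a,b],\\ F_R+tk&\text{on }[b,1].\end{cases}$$
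*If $S_L=\emptyset$, then $(b,t,s)=(b_1,t_1,0)$. If $S_L=[b',a']$, then $(b,b')$ is the unique maximiser of*
$$T(y,y')=\frac{(D(y)-c_R)h(y')-(D(y')+c_L)h(y)}{k(y)h(y')-k(y')h(y)},\qquad0<y<y'<1,$$
*and $t=T(b,b')$, $s=(tk(b')-D(b')-c_L)/h(b')$. In both cases, $a$ is the unique maximiser of $(D+sh-c_R)/(1-k)$ on $(0,b]$, and $t_0$ is the maximum.*

In the setting of [1], uniqueness gives $b'=1-b$. Smooth fit then gives $\theta-\tanh\theta=c\mu^2$ with $\theta=\mu(1-2b)$, which is their equation for the inner threshold.

Under (B), call mode $j$ *redundant* if the point $(\beta_j,g_j)$ lies directly below the point of another mode, or lies on or below the segment joining the points of two modes $i,m$ with $\beta_i<\beta_j<\beta_m$. The remaining modes are the extreme points of the upper convex hull.

**Theorem 3 (bang-bang principle).** *Assume (B) and expulsion type. A redundant mode is nowhere best, and no optimal strategy switches to it.*

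This solves the expulsion problem ($\sigma\equiv1$, $f\equiv-1$) for every compact set $M\subset\mathbb R$ of drifts. One switches only to $\min M$ or $\max M$, and Theorem 2 gives their values, hence $W$. For any other drift $\nu$, with no-switch payoff $F_\nu$, the function $V_\nu-F_\nu$ is the least majorant of $(W-c-F_\nu)^+$ that is concave in the scale function of $\nu$. In particular, **the expulsion strategy of [1] remains optimal when all drifts in $[-\mu,\mu]$ are allowed.**

Confinement behaves differently.

**Theorem 4 (the critical cost $1/8$).** *Let $\sigma\equiv1$ and $f\equiv1$, and let the modes be constant drifts.*

1. *For every strategy, whatever the sizes of the drifts,*
$$\mathbb E_x\tau\le\frac{x(1-x)}2+\frac{1+\mathbb E_xN}8\le\frac14+\frac{\mathbb E_xN}8 .$$
2. *Let $\{-\mu,0,\mu\}\subset M\subset[-\mu,\mu]$ and $V^*=\max_{i,x}V_i(x)$. If $c\ge1/8$, then $V^*=1/4$. If $c<1/8$, put $\lambda=1-\sqrt{8c}$. Then for $\mu>1/\lambda$,*
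$$\frac{\sqrt{2c}}{e\mu}\,e^{\lambda\mu}\le V^*\le3e^{\lambda\mu}.$$

Thus $\frac14$ is attained in part 1, and $\frac18$ cannot be lowered at the price of any additive constant. With only the drifts $\pm\mu$, the value is at most $1/\mu$ once $\mu\ge1/c$, because each phase lasts at most $1/\mu$ on average. So Theorem 3 fails for confinement by an exponential factor.

For three or more modes, I do not claim closed forms for the thresholds in general, and I do not treat general cost matrices.

## 2. The value function

This section uses neither (O) nor (B). The method is the classical penalisation of switching systems, as in Evans and Friedman [10]. We give the proof because $M$ may be infinite.

**Proposition 5.** *$V$ is the unique continuous function on $M\times[0,1]$ whose components are uniformly bounded in $W^{2,\infty}(0,1)$, vanish at $0$ and $1$, and satisfy*
$$V_i\ge W-c_i,\qquad \rho_i:=-V_i''-H_i(x,V_i')\ge0\ \text{ a.e.},\qquad\rho_i=0\ \text{ on }C_i. \tag{1}$$
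*Here $W$ and $C_i$ are formed from the function itself. In particular, $V_i$ is $C^2$ on $C_i$. Theorem 1(1) holds, and for every strategy*
$$V_i(x)-J(x,i,A)=\mathbb E\Big[\int_0^\tau\tfrac12(\sigma^2\rho)_{A_t}(X_t)\,dt+\sum_{t<\tau:\,A_t\neq A_{t-}}\big(V_{A_{t-}}-V_{A_t}+c_{A_{t-}}\big)(X_t)\Big].\tag{2}$$

*Proof.* Let $K\ge1$ bound all $|\beta_i|$ and $|g_i|$. Define $\Phi\ge0$ by $\Phi(0)=0$ and
$$\Phi'(x)=\operatorname{sgn}(\tfrac12-x)\,(e^{K|x-1/2|}-1).$$
Then $\Phi\in C^2$, $\Phi(1)=0$ and $\Phi''+K|\Phi'|+K=0$. Itô's formula for $\Phi$ bounds $\mathbb E\tau$ uniformly over strategies.

*Penalisation.* For $n\geq1$ we solve, with zero boundary values,
$$v_i''+H_i(x,v_i')+n(w-c_i-v_i)^+=0,\qquad w=\max_jv_j. \tag{3}$$
Given $v\in C(M\times[0,1])$, let $u_i$ solve the linear Dirichlet problem
$$u_i''+H_i(x,u_i')-nu_i+n\max(v_i,w-c_i)=0,\qquad u_i(0)=u_i(1)=0.$$
By the maximum principle, the map $v\mapsto u$ preserves the set $\{|v_i|\le\Phi\text{ for all }i\}$. Its Lipschitz constant in the supremum norm is at most $\max_{i,x}(1-e_i(x))<1$, where $e_i>0$ solves $e_i''+\beta_ie_i'=ne_i$ with boundary values $1$. Its fixed point solves (3).

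*Estimates independent of $n$.* Since $|v_i|\le\Phi$, the derivatives $v_i'(0)$ and $v_i'(1)$ are bounded. By (3), $(e^{\int_0^x\beta_i}v_i')'\le Ke^K$. Integrating from each endpoint gives a uniform bound $|v_i'|\le K_1$.

Suppose $w-c_i-v_i$ has a positive maximum over $M\times[0,1]$ at $(i,x)$, and choose $j$ with $v_j(x)=w(x)$. Then $v_j-v_i$ has an interior maximum at $x$, and the penalty term of $j$ vanishes there. Subtracting the two equations gives, at $x$,
$$n(w-c_i-v_i)\le(H_j-H_i)(x,v_i')\le2K(K_1+1).$$
So the penalty terms and the $v_i''$ are uniformly bounded.

If $c_i\equiv c$, put $\varepsilon=K_1\|\beta_i-\beta_j\|_\infty+\|g_i-g_j\|_\infty$. The difference $d=v_i-v_j$ satisfies $d''+\beta_id'\ge-\varepsilon$ on $\{d>0\}$, so $d\le\varepsilon\Phi$. This gives equicontinuity in $i$, which is automatic when $M$ has two elements.

By Arzelà–Ascoli, a subsequence converges uniformly on $M\times[0,1]$, and in $C^1$ for each $i$. The limit satisfies (1), because the penalties are bounded and eventually vanish on compact subsets of its sets $C_i$.

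*Verification.* Let $U$ be any function with the listed properties. Since $\sigma$ is bounded below, Itô's formula applies to $W^{2,\infty}$ functions. Apply it between switches up to time $\tau\wedge t$, and let $t\to\infty$ using monotone and dominated convergence. This gives (2) with $U$ in place of $V$, so $U\ge J$.

Now use the strategy of Theorem 1(1) built from $U$, with a Borel choice of best mode. The right side of (2) vanishes along it. Stopping at the $n$-th switch shows that $(\min_i c_i)\,\mathbb E(N\wedge n)$ is bounded in $n$. Hence $N<\infty$ a.s., the strategy is admissible, and its payoff is $U$. Therefore $U=V$. ∎

Some hypothesis such as (O) or (B) is needed for Theorem 1(3). Take two driftless modes with $\sigma=1$, $f_1=0$ and $f_2=u''/2$, where $u$ is smooth, $0\le u\le c$ and $u(0)=u(1)=0$. Then $V_1=0$ and $V_2=-u$. So $S_{21}=\{u=c\}$, which can be any compact subset of $(0,1)$.

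## 3. Proof of Theorem 1

Write $p_i=V_i'$. We first record some consequences of (1).

**(E)** *At an endpoint of a component of $C_i$, we have $V_i\le V_j$ for all $j$.*

At $0$ and $1$ all values vanish. At any other endpoint $V_i=W-c_i$, and (E) follows from our assumption on the costs.

If $x\in S_i$ and $j$ is best at $x$, then $V_i-V_j$ has a minimum at $x$. Hence
$$p_i(x)=p_j(x),\qquad\text{and}\qquad p_i'(x)\ge p_j'(x)=-H_j(x,p_i(x))\ \text{ if }p_i'(x)\text{ exists}.\tag{4}$$
Thus $-H(x,p_i)\le p_i'\le-H_i(x,p_i)$ a.e. on $(0,1)$. For a constant $q$ this yields two crossing rules.

**(D)** *If $H_i(\cdot,q)>0$, then $p_i-q$ times a positive function is strictly decreasing.*

**(U)** *If $H(\cdot,q)\le0$, then $p_i-q$ times a positive function is nondecreasing. The product is strictly increasing if $H(\cdot,q)<0$.*

For (D), use the factor $\exp\int_0^x\beta_i$. For (U), use the inequality $(p_i-q)'\ge-K|p_i-q|-H(x,q)$ and the factor $\exp\big(K\int_0^x\operatorname{sgn}(p_i-q)\big)$.

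**Lemma 6.** *Let $i\ne j$ and $x<x'$, with $x\in C_j$, $x'\in C_i$, $V_j(x)\ge V_i(x)$ and $V_i(x')\ge V_j(x')$. Then there are $y<y'$, with $y$ in the component of $C_j$ containing $x$ and $y'$ in the component of $C_i$ containing $x'$, such that $p_i=p_j$ at both points and*
$$(H_i-H_j)(y,p_i(y))\le0\le(H_i-H_j)(y',p_i(y')).\tag{5}$$

*Proof.* Let the two components be $(l,r)\ni x$ and $(l',r')\ni x'$, and put $u=V_i-V_j$. By (E) and the hypotheses, $u\le0$ at both ends of $[\max(x,l'),r']$, while $u(x')\ge0$. So $u$ attains a nonnegative maximum over this interval at an interior point $y'$.

Near $y'$ we have $u''\ge H_j(\cdot,p_j)-H_i(\cdot,p_i)$ a.e. The right side is continuous. It cannot be positive at $y'$, since $u$ would then be strictly convex near a maximum. This proves the second inequality in (5).

Likewise $u\ge0$ at both ends of $[l,\min(r,y')]$, and $u(x)\le0$. An interior minimum $y$ gives the first inequality. ∎

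Under (B), on a component of $C_j$ we have $(H_j(p_j))'=-\beta_jH_j(p_j)$. So $V_j''=-H_j(p_j)$ is positive throughout, negative throughout, or identically zero there.

**Lemma 7.** *Under (B) with expulsion type, every $p_i$ is strictly increasing.*

*Proof.* Call a component of $C_i$ *bad* if $H_i(p_i)\ge0$ on it. By (4), it suffices to show that no mode has a bad component.

Since $g_i<0$, the slope $p_i$ does not vanish on the closure of a bad component. After reflecting if necessary, suppose that $(l,r)$ is a bad component of $C_i$ with $p_i>0$. Since $V_i\le0=V_i(0)$, we have $l>0$.

Let $j$ be best at $l$. Then $V_j-V_i$ has a maximum at $l$, so
$$p_j(l)=p_i(l)>0,\qquad V_j''(l)\le V_i''(l+)\le0.$$
The component of $C_j$ containing $l$ is therefore bad, with positive slope. Its left endpoint $l_1$ is again positive. The function $W-V_j$ falls from $c_j$ to $0$ on $[l_1,l]$, so $l-l_1\ge\min_m c_m/(2K_1)$. This step can be repeated indefinitely inside $(0,1)$, which is impossible. ∎

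**Lemma 8.** *Assume (B) with confinement type.*

*(a) Let $x\le x'$, $x\in I_j$ and $x'\in I_i$, where $i=j$ is allowed. Let $l$ be the left end of the component of $C_j$ containing $x$, and $r$ the right end of the component of $C_i$ containing $x'$. There is no $q$ such that $p_j\le q$ on $(l,x]$ and $p_i\ge q$ on $[x',r)$.*

*(b) $H_j(p_j)>0$ on every component of $C_j$ that meets $I_j$.*

*Proof.* (a) Some mode has positive reward, so $W>0$ on $(0,1)$. Suppose such a $q$ exists.

Assume first that $H(q)\le0$, so that $q\ne0$. If $q<0$, rule (U) gives $p_j\le q$ on $[0,x]$, hence $W(x)<0$. If $q>0$, it gives $p_i\ge q$ on $[x',1]$, hence $W(x')<0$. Both are impossible.

So $H_m(q)>0$ for some $m$. Put $\varphi(y)=V_m(y)-qy$. By (E),
$$\varphi(l)\ge V_j(l)-ql\ge V_j(x)-qx\ge\varphi(x),$$
and similarly $\varphi(r)\ge\varphi(x')$. Thus $p_m\le q$ somewhere in $(l,x)$, and $p_m\ge q$ somewhere in $(x',r)$. This contradicts (D).

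(b) Otherwise $V_j$ is convex on the component. Take $x\in I_j$ in it, and apply (a) with $i=j$, $x'=x$ and $q=p_j(x)$. ∎

**Proof of part 2.** Lemma 6 applies and gives points $y<y'$.

Under (O), inequality (5) says that $(\beta_i-\beta_j)p_i$ is nonpositive at $y$ and nonnegative at $y'$. If $g>0$, rule (D) with $q=0$ forces $\beta_i<\beta_j$. If $g<0$, rule (U) forces $\beta_i>\beta_j$.

Under (B), we have $\beta_i\ne\beta_j$, since otherwise (5) would give $g_i=g_j$. For expulsion type, Lemma 7 gives $p_i(y)<p_i(y')$, so (5) yields $\beta_i>\beta_j$. This argument proves slightly more, which we need in Section 5:

**(†)** *For expulsion type, the hypotheses of Lemma 6 imply $\beta_i>\beta_j$.*

It remains to treat (B) with confinement type. Suppose $\beta_i>\beta_j$, and let $q$ solve $H_i(q)=H_j(q)$. By (5),
$$p_j(y)\le q\le p_j(y')=p_i(y').$$
Rule (D) then forces $H_i(q)=H_j(q)\le0$. By Lemma 8(b), $p_j$ omits the value $q$ on the component containing $x$, and $p_i$ omits it on the component containing $x'$. So $p_j<q$ on the first component and $p_i>q$ on the second. This contradicts Lemma 8(a).

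**Proof of part 3.** The sets $I_j$ cover $(0,1)$, so by part 2 each nonempty one is an interval. The set $S_{ij}=\{V_i=V_j-c_i\}$ is compact and avoids $0$ and $1$.

Let $x_1<x_2$ belong to $S_{ij}$. Then $[x_1,x_2]\subset I_j\subset C_j$. Put
$$u=V_i-V_j+c_i\ge0,\qquad\Delta=(H_j-H_i)(\cdot,p_j).$$
The function $u$ has minima at $x_1$ and $x_2$, and $u''\le H_j(\cdot,p_j)-H_i(\cdot,p_i)$ a.e. near them. As in Lemma 6, it follows that $\Delta(x_1)\ge0$ and $\Delta(x_2)\ge0$.

Under (O), rules (D) and (U) show that $\Delta$ is a positive function times a strictly monotone one. Under (B), Lemmas 7 and 8(b) show that on $[x_1,x_2]$ it is strictly monotone or a nonzero constant. In every case, $\Delta>0$ on $(x_1,x_2)$.

If $u$ had a positive maximum at some $y\in(x_1,x_2)$, then $y\in C_i\cap C_j$ and $u''(y)=\Delta(y)>0$, which is absurd. So $u=0$ on $[x_1,x_2]$, and $S_{ij}$ is an interval. Moreover,
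$$\rho_i=\Delta>0\quad\text{in the interior of }S_{ij}.\tag{6}$$

**Proof of part 4.** If $M$ is finite, (6) shows that $\rho_i>0$ on $S_i$ outside a finite set. The particle spends zero time in a finite set, so the claim follows from (2). ∎

## 4. Proof of Theorem 2

If $S_R=\emptyset$, then (1) gives $V_R=F_R$, and likewise for $L$. Suppose $S_R=[a,b]$. If also $S_L=[b',a']$, then $b<b'$ by Theorem 1(2), because the two sets are disjoint and lie in $I_L$ and $I_R$ respectively.

The function $k$ is a decreasing scale function for mode $R$. By (1) and (6), $V_R-F_R$ is a concave function of $k$. It vanishes at both ends, is affine on each side of $S_R$, and is strictly concave on $S_R$. Consequently:

- The ratio $\varphi=(V_R-F_R)/k$ is nondecreasing in $x$, strictly increasing on $[a,b]$, and equal to a constant $t$ on $[b,1)$.
- The ratio $(V_R-F_R)/(1-k)$ equals a constant $t_0$ on $(0,a]$ and is strictly decreasing on $[a,b]$.

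In the same way, $\chi=(V_L-F_L)/h$ is nonincreasing, equals a constant $s$ on $(0,b']$, and is strictly decreasing on $[b',a']$. If $S_L=\emptyset$, then $\chi\equiv s=0$. This proves the displayed form of $V_R$. We now identify the constants.

*The outer threshold.* On $(0,b]$ we have $D+sh-c_R\le V_R-F_R$, with equality exactly on $[a,b]$. Dividing by $1-k$ gives the characterisation of $a$ and $t_0$.

*The inner threshold when $S_L=\emptyset$.* Here $(D-c_R)/k\le\varphi\le t$ on $(0,1)$. Both inequalities are equalities at $b$, and at no other point.

*The inner thresholds when $S_L\neq\emptyset$.* For $y<y'$, monotonicity and (1) give
$$\varphi(y')k(y)\ge\varphi(y)k(y)\ge D(y)-c_R+\chi(y)h(y),$$
$$\chi(y)h(y')\ge\chi(y')h(y')\ge-D(y')-c_L+\varphi(y')k(y').$$
Multiply the first line by $h(y')$ and the second by $h(y)$, and add. The denominator of $T$ is positive, so
$$T(y,y')\le\varphi(y')\le t.$$
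Equality holds throughout exactly when $y\in S_R$, $y'\in S_L$, $\varphi(y)=\varphi(y')=t$ and $\chi(y)=\chi(y')$. These conditions say that $(y,y')=(b,b')$. The equation $V_L(b')=V_R(b')-c_L$ gives $s$.

*Part 1.* Replace $c_L$ by a cost $\tilde c>\max(c_L,2\max\Phi)$. Since $|V_i|\le\Phi$, the new problem has no switching set for $L$. Its values are therefore $(F_L,U)$ for some function $U$.

If $c_L>\max(U-F_L)$, this pair satisfies (1) for the original cost, and $S_L=\emptyset$. Conversely, if $S_L=\emptyset$, then $(V_L,V_R)$ satisfies (1) for the cost $\tilde c$. It then equals $(F_L,U)$, so $c_L>\max(U-F_L)$.

It remains to compute $\max(U-F_L)$. If $\max D<c_R$, Proposition 5 gives $U=F_R$. Otherwise the switching set of $R$ in the new problem is nonempty. By the case $S_L=\emptyset$ above, $b_1$ is unique and $U=F_R+t_1k$ on $[b_1,1]$. By Theorem 1(2), $U\le F_L$ on $[0,b_1]$. In both cases $\max(U-F_L)=c_L^*$. ∎

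## 5. Proof of Theorem 3

Call the redundant mode $2$, and suppose that $x\in I_2$. Let $(l,r)$ be the component of $C_2$ containing $x$.

Suppose first that some mode $3$ has $\beta_3=\beta_2$ and $g_3>g_2$. Then $d=V_3-V_2$ satisfies $d''+\beta_2d'\le g_2-g_3<0$ on $(l,r)$. By (E), $d\ge0$ at the ends. Hence $d(x)>0$, a contradiction.

Otherwise there are modes $1,3$ and $\theta\in(0,1)$ with
$$\beta_1<\beta_2=(1-\theta)\beta_1+\theta\beta_3<\beta_3,\qquad g_2\le(1-\theta)g_1+\theta g_3.$$
There are now at least three modes, so the costs are equal. Hence a point of $C_2$ at which $V_j\ge V_2$ belongs to $C_j$. By (†),
$$V_3<V_2\ \text{ on }(l,x),\qquad V_1<V_2\ \text{ on }(x,r).\tag{7}$$

Put $u=V_3-V_1$. By (7) and (E), $u(l)\le0\le u(r)$. By (†), a positive value of $u$ is never followed by a negative one. So there is $z\in[l,r]$ with
$$u(z)=0,\qquad u\le0\text{ on }[l,z],\qquad u\ge0\text{ on }[z,r].$$
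Reflecting and exchanging modes $1$ and $3$ if necessary, we may assume $z\ge x$.

Let
$$w=(1-\theta)V_1+\theta V_3-V_2,\qquad\kappa=\theta(1-\theta)(\beta_3-\beta_1)>0.$$
By (E), $w(l)\ge0$ and $w(r)\ge0$. On $[x,z]$ we have $V_3\le V_1\le V_2$, so $w\le0$ there.

We use the identity
$$(1-\theta)\beta_1p_1+\theta\beta_3p_3=\beta_2\big((1-\theta)p_1+\theta p_3\big)+\kappa u'.$$
Average the inequalities $\rho_1,\rho_3\ge0$ with weights $1-\theta$ and $\theta$, and subtract the equation $\rho_2=0$. This gives $w''+\beta_2w'+\kappa u'\le0$ a.e. on $(l,r)$. Therefore
$$Q=w'+\beta_2w+\kappa u\quad\text{is nonincreasing on }[l,r].$$

We claim that $Q(z)\ge0$.

- If $z=r$, then $w(r)=0$ and $w\le0$ just to the left of $r$. So $Q(r)=w'(r)\ge0$.
- If $z<r$ and $Q(z)<0$, then $w'+\beta_2w=Q-\kappa u<0$ on $[z,r]$. Together with $w(z)\le0$ this gives $w(r)<0$, which is false.

It follows that on $[l,z]$ both $Q$ and $-\kappa u$ are nonnegative, so $e^{\beta_2y}w(y)$ is nondecreasing there. Since $w(l)\ge0\ge w(z)$, we get $w\equiv0$ on $[l,z]$. Then $Q-\kappa u\equiv0$, which forces $u\equiv0$. Thus $V_3=V_2$ on $(l,x)$, contradicting (7).

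So $I_2=\emptyset$. By (2), a strategy that switches to mode $2$ with positive probability is not optimal. ∎

## 6. Proof of Theorem 4

### Two inequalities for a constant drift

Start a Brownian motion with drift $\nu\ge0$ at $\eta\in(0,1)$. Let $P$ be its probability of exit at $1$, and $m$ its mean exit time. Put
$$\delta=P-\eta=\nu m,\qquad Z=2m-\eta(1-\eta).$$
For $\nu>0$ we have $P=(1-e^{-2\nu\eta})/(1-e^{-2\nu})$.

**Lemma 9.** *(a) $Z\le\frac14$. (b) If $\delta\ge\frac12$, then $Z\le\delta(1-\delta)$.*

*Proof.* (a) For $\nu=0$ we have $Z=\eta(1-\eta)$. Let $\nu>0$, and put $\xi=1-2\eta$ and $t=\xi^2$. Then
$$2m=\frac{\cosh\nu+\xi\sinh\nu-e^{\nu\xi}}{\nu\sinh\nu}.$$
The claim is therefore
$$\frac{2-t}4\,\nu\sinh\nu+e^{\nu\xi}-\cosh\nu-\xi\sinh\nu=\sum_{n\ge2}a_n\frac{\nu^n}{n!}\ \ge0,$$
where $a_n=\xi^n-\xi$ for odd $n$, and $a_{2j}=t^j-1+j(1-t/2)$.

The arithmetic–geometric mean inequality bounds the odd terms:
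$$|a_3|\frac{\nu^3}{3!}\le\frac t2\,\frac{\nu^2}{2!}+\frac23(1-t)^2\frac{\nu^4}{4!},$$
$$|a_n|\frac{\nu^n}{n!}\le|\xi|\frac{\nu^n}{n!}\le t\,\frac{\nu^{n-1}}{(n-1)!}+\frac13\,\frac{\nu^{n+1}}{(n+1)!}\qquad(n\ge5\text{ odd}).$$
The even terms absorb these bounds. Indeed, $a_2=t/2$ and $a_4=(1-t)^2+t$. For $j\ge3$, Bernoulli's inequality and $t^j\ge0$ give $t^j\ge\frac56(1-j(1-t))$. Hence
$$a_{2j}\ge\frac{jt}3+\frac{j-1}6\ge t+\frac13 .$$

(b) Put $z=2\nu\eta$ and $\omega=1-P$. Then
$$\omega\ge e^{-z}-e^{-2\nu},\qquad\eta+\omega=1-\delta\le\tfrac12.$$
For the drift $5/2$ and any starting point we would have
$$\eta+\omega\ge\eta+e^{-5\eta}-e^{-5}\ge\frac{1+\log5}5-e^{-5}>\frac12 .$$
Since $P$ increases with the drift, it follows that $\nu>5/2$. So $e^{-2\nu}<0.007$. Hence $e^{-z}<0.507<e^{-2/3}$, and $z>2/3$.

The function $e^{-z}-\frac{2-z}{2+z}$ is increasing for $z\geq0$, because $e^{z/2}\ge1+z/2$. At $z=2/3$ it equals $e^{-2/3}-\frac12>0.013$. Therefore $\omega\ge\frac{2-z}{2+z}$, which is equivalent to
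$$\frac4z\le2+\frac{4\omega}{1-\omega}.$$
Using $1-\omega=\delta+\eta$ and $4\delta\eta\le(\delta+\eta)^2$, we obtain
$$2m=\frac{4\delta\eta}z\le2\delta\eta+\omega(\delta+\eta)=\eta(1-\eta)+\delta(1-\delta).\qquad∎$$

### The gain in one phase

We use a standard fact from optimal stopping (see [11]). Consider a regular diffusion absorbed at the ends of a compact interval, and a continuous reward $\psi$. Then $\sup_T\mathbb E_x\psi(X_T)$ is the least majorant of $\psi$ that is concave in the scale function. The first entrance into the contact set is optimal.

**Lemma 10.** *Let $\Gamma(x)=x(1-x)/2$. For Brownian motion with any constant drift and any stopping time $T\le\tau$,*
$$\mathbb E_x[T+\Gamma(X_T)]\le\Gamma(x)+\tfrac18 .$$

*Proof.* If $F$ is the mean exit time, then $\mathbb E_xT=F(x)-\mathbb E_xF(X_T)$. Apply the stopping fact to $\psi=\Gamma-F$. It shows that we need only consider the exit time $T$ from an interval $(l,r)\ni x$.

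By symmetry we may take the drift nonnegative, so that $\mathbb E(X_T-x)\ge0$. We have
$$\mathbb E\,\Gamma(X_T)-\Gamma(x)=(\tfrac12-x)\,\mathbb E(X_T-x)-\tfrac12\mathbb E(X_T-x)^2.$$
Translating $l,x,r$ to the left does not decrease this quantity, and leaves $\mathbb ET$ unchanged. So we may take $l=0$.

Rescale $(0,r)$ to $(0,1)$, and use the notation of Lemma 9 for the rescaled process, with $\eta=x/r$. Then
$$2\big(\mathbb E_x[T+\Gamma(X_T)]-\Gamma(x)\big)=2r^2m+Pr(1-r)-\eta r(1-\eta r)=\delta r(1-r)+r^2Z .$$
If $\delta\le\frac12$, Lemma 9(a) bounds this by $\frac14-\frac14(1-r)^2$. If $\delta\ge\frac12$, Lemma 9(b) bounds it by $\delta r(1-\delta r)$. Both bounds are at most $\frac14$. ∎

### Part 1, and the case $c\ge1/8$

Let $T_0=0$, and let $T_n$ be the minimum of $\tau$ and the $n$-th switching time. Lemma 10, applied conditionally at time $T_n$, gives
$$\mathbb E\big[T_{n+1}-T_n+\Gamma(X_{T_{n+1}})-\Gamma(X_{T_n})\big]\le\tfrac18\,\mathbb P(N\ge n).$$
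Summing over $n\ge0$ proves part 1.

For $c\ge1/8$ it follows that $V^*\le1/4$. Zero drift started at $1/2$ attains this value.

### The case $c<1/8$

Shift the interval to $[-\frac12,\frac12]$. Put $\ell=\sqrt{2c}$, so that $\lambda=1-2\ell$. Note that $\mu>1/\lambda>1$.

*Lower bound.* Let $a=\ell+1/(2\mu)<\frac12$. Start at $0$ with drift $0$. On reaching $\pm a$, switch to drift $\mp\mu$. On returning to $0$, switch to drift $0$ and repeat.

Each cycle has expected payoff at least $a^2-2c\ge\ell/\mu$. It ends in exit with probability
$$\frac{e^{2\mu a}-1}{e^\mu-1}\le e^{2\mu a-\mu}=e^{1-\lambda\mu}.$$
Wald's identity gives $V^*\ge(\ell/\mu)\,e^{\lambda\mu-1}$.

*Upper bound.* On $[-\ell,\ell]$, let $\tilde\Gamma(x)=(\ell^2-x^2)/2$. For $|\nu|\le\mu$ define
$$U_\nu(x)=\sup_T\mathbb E_x[T+\tilde\Gamma(X_T)],$$
where the drift is $\nu$ and $T$ does not exceed the exit time from $(-\ell,\ell)$. Rescaling Lemma 10 gives
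$$\tilde\Gamma\le U_\nu\le\tilde\Gamma+(2\ell)^2/8=\tilde\Gamma+c.\tag{8}$$
By the stopping fact, $\frac12U_\nu''+\nu U_\nu'+1\le0$ as a measure on $(-\ell,\ell)$.

Let $F$ be the mean exit time from $(-\ell,\ell)$ with drift $\nu$. Itô's formula gives
$$U_\nu-\tilde\Gamma=\sup_T\mathbb E\int_0^T(\tfrac12-\nu X_t)\,dt\le\frac{1+\mu}2\,F .$$
Integrating $F''+2\nu F'=-2$ shows that the two inward slopes of $F$, which are nonnegative, sum to $4\ell\le2$. Hence $U_\nu(\pm\ell)=0$, and the inward slopes of $U_\nu$ at $\pm\ell$ lie in $[0,\mu+2]$.

Define $G$ by $G(0)=0$ and
$$G'(s)=(\mu+2+1/\mu)e^{2\mu s}-1/\mu,$$
so that $G'(0)=\mu+2$ and $\frac12G''=\mu G'+1$. Extend both $\tilde\Gamma$ and $U_\nu$ by $-G(|x|-\ell)$ for $|x|>\ell$. Then (8) still holds. The kinks of $U_\nu$ at $\pm\ell$ are concave, so $\frac12U_\nu''+\nu U_\nu'+1\le0$ as a measure on all of $(-\frac12,\frac12)$.

By the Itô–Tanaka formula and (8), every constant drift $|\nu|\le\mu$ and every stopping time $T\le\tau$ satisfy
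$$\mathbb E_x[T+\tilde\Gamma(X_T)]\le U_\nu(x)\le\tilde\Gamma(x)+c .$$
Sum over the phases as in part 1. Since $\tilde\Gamma\le c$ and $\tilde\Gamma(\pm\frac12)=-G(\lambda/2)$,
$$\mathbb E[\tau-cN]\le2c+G(\lambda/2)\le\frac14+\frac{\mu+3}{2\mu}\,e^{\lambda\mu}\le3e^{\lambda\mu}.\qquad∎$$
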